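\documentclass[12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\begin{document}
\parskip=6pt

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{{\cal O}}
\newcommand{\cC}{{\cal C}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\var}{\varepsilon}
\newcommand{\opartial}{\overline\partial}
\newcommand{\pr}{\mathrm{pr}}
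\newcommand{\abt}{^{\mathrm{ab}}}

\title{\bf Stein and Liouville mapping spaces of compact complex manifolds\thanks{2020 Mathematics subject classification 32K05, 32E10, 46G20, 58D15}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuous maps of a compact space $S$ into a compact complex manifold $X$ form a complex Banach manifold. If $X$ is simply connected, Lempert proved that bounded holomorphic functions on this manifold are locally constant. We show that unbounded functions can nevertheless abound: if $X$ has ample cotangent bundle and $S$ is, say, a connected compact manifold, then they separate nonconstant maps, and the spaces of based maps are Stein. In the opposite direction, we prove a Liouville theorem with no growth condition for Calabi--Yau manifolds and for projective manifolds of small codimension. The two results together settle Liouville's theorem on the loop space of a general complete intersection of high degree.
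\end{abstract}

\section*{Introduction}

Holomorphic functions on a compact connected complex manifold $X$ are constant. The continuous maps of a compact Hausdorff space $S$ into $X$ again form a complex manifold $C(S,X)$, modeled on Banach spaces \cite{L04,LS07}. It is rarely compact, and yet it has repeatedly been found to imitate $X$. Dineen and Mellon proved that holomorphic functions on it are locally constant when $X$ is a projective space \cite{DM98}. Following \cite{L04}, Lempert and Szab\'o extended this to rationally connected $X$, and to the manifolds
\begin{equation}\label{based}
\fC=\{\fx\in C(S,X):\fx|A=\fx_0|A\}
\end{equation}
of based maps, where $A\subset S$ is closed and $\fx_0\in C(S,X)$ \cite{LS07}. More recently Lempert used an Aron--Berner type extension to prove that for any compact simply connected $X$, {\sl bounded} holomorphic functions on $C(S,X)$ and on $\fC$ are locally constant \cite[Theorems 0.2, 10.1]{L23}.

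This leaves open whether boundedness is needed. There are two evident ways to produce holomorphic functions on mapping spaces of a compact manifold. One can lift the maps to a covering space that has holomorphic functions, as with tori; or, if the maps are differentiable, one can substitute their derivatives in a holomorphic tensor. For continuous maps into a simply connected $X$ neither is available, and we know of no earlier example of a holomorphic function on such a space that is not locally constant.

It turns out that for a large class of manifolds there are as many functions as there could possibly be. Recall that a Peano continuum is a compact, connected, locally connected metrizable space, for instance a connected compact manifold or polyhedron.

\begin{thm}\label{A}
Suppose that the compact connected complex manifold $X$ has ample cotangent bundle, and $S$ is a Peano continuum.
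\newline (a) Holomorphic functions on $C(S,X)$ separate any two distinct maps that are not both constant. The holomorphically convex hull of any compact subset of $C(S,X)$ is compact.
\newline (b) If $A\neq\emptyset$, the manifold $\fC$ of based maps is Stein. In particular, it is biholomorphic to a closed submanifold of a Banach space, and $H^q(\fC,E)=0$ for all $q\ge1$ and all holomorphic Banach bundles $E\to\fC$.
\end{thm}

Constant maps form a compact copy of $X$, so that the exception in (a) is unavoidable. Part (b) will be proved in section 4 under a weaker assumption on $X$, and also for loop spaces of class $C^k$. There we also find that the sheaf cohomology of $C(S,X)$ vanishes above degree $\dim X$. For comparison, already $H^{0,1}$ of the loop space of $\bP^1$ takes considerable work to compute \cite{LZ04}.

Many simply connected manifolds have ample cotangent bundle. By theorems of Brotbek--Darondeau and Xie, this is so for the intersection of at least $M/2$ general hypersurfaces of sufficiently high degree in $\bP^M$ \cite{BD18,X18}, and such an intersection is simply connected if its dimension is at least 2. Its based loop space is thus a Stein manifold on which all bounded holomorphic functions are constant. The Monodromy Theorem of \cite{L23} also fails there without boundedness, see Example \ref{mono}.

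For other manifolds boundedness can be dropped. Write $C_*(S,X)$ for the component of $C(S,X)$ that contains the constant maps.

\begin{thm}\label{B}
Let $S$ be a compact Hausdorff space. Every holomorphic function on $C_*(S,X)$ is constant if $X$ is
\newline (a) a compact connected complex submanifold of $\bP^M$ with $2\dim X>M$; or
\newline (b) a compact connected K\"ahler manifold with $c_1(X)=0$ and finite fundamental group.
\end{thm}

For complete intersections the two theorems leave no gap in dimension:

\begin{cor}\label{C}
Let $X\subset\bP^M$ be a general complete intersection of dimension $n\ge2$, cut out by hypersurfaces of sufficiently high degree. The loop space $C(S^1,X)$ carries a nonconstant holomorphic function if and only if $2n\le M$.
\end{cor}

Both theorems depend on the geometry of $X\times X$ near its diagonal. When $T^*X$ is ample, the diagonal has pseudoconvex neighborhoods. It follows that finite chains of nearby points of $X$, issuing from a Stein open set, form Stein manifolds, and that subdividing the chains is a Runge operation. Continuous paths are limits of chains, and we obtain functions on path spaces by the classical scheme of successive Runge approximations. In Theorem \ref{B} the diagonal behaves in the opposite, pseudoconcave way. There the extension of \cite{L23} reduces the problem to step functions, and so to finite dimensions. We do not have a necessary and sufficient condition for a general $X$, nor do we know whether Theorem \ref{B} extends to based maps.

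That mapping spaces of a Stein manifold embed in Banach spaces is in \cite{L10}. In finite dimensions, functions near the diagonal were studied for quotients of the disc and the ball by Adachi and by Lee and Seo \cite{A18,LeS20}. Lempert and Szab\'o reach the conclusion of Theorem \ref{B} when all holomorphic sections of $(T^*X)^{\otimes m}$, $m\ge1$, vanish \cite[Theorem 1.7b]{LS07}. This does not apply to Calabi--Yau manifolds or to hypersurfaces of high degree. In the arXiv version of that paper, Theorem 1.7a asserts that it is enough for the symmetric tensors to vanish, which would imply Theorem \ref{B}. That assertion is not correct as stated, see Examples \ref{smooth} and \ref{sym}, and we do not use it.

Contents. Section 1 introduces the manifolds of chains, and section 2 proves the approximation theorem on path spaces. Theorem \ref{A} is derived from it in sections 3 and 4. Section 5 proves Theorem \ref{B}. Section 6 collects examples that delimit the results.

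For mapping spaces we refer to \cite[Section 2]{L23} and \cite{L04}; we will use freely that composing with a continuous map on the right, or with a holomorphic map on the left, is a holomorphic operation. Standard facts about finite dimensional Stein spaces can be found in \cite{F17}.

\section{Gauges and chains}

From here on $X$ is a compact connected complex manifold of dimension $n\ge1$, and $\Delta\subset X\times X$ is the diagonal.

\begin{defn}
A gauge on $X$ is a continuous plurisubharmonic function $\rho:W\to[0,\infty)$, defined on an open neighborhood $W$ of $\Delta$, that vanishes precisely on $\Delta$.
\end{defn}

Tori have gauges, and the existence of a gauge passes to products and to submanifolds. Our main examples come from a theorem of Grauert.

\begin{lem}\label{grauert}
If $T^*X$ is ample, there are an open $W\supset\Delta$ and a holomorphic $G:W\to\bC^l$ that vanishes precisely on $\Delta$ and is injective on $W\setminus\Delta$. Thus $|G|^2$ is a gauge.
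\end{lem}
\begin{proof}
The normal bundle of $\Delta$ is $TX$. Since $T^*X$ is ample, the zero section of $TX$ can be blown down to a point \cite[Section 3]{H66}. By \cite[\S3, Satz 8]{G62}, a compact submanifold with such a normal bundle can itself be blown down: a neighborhood of $\Delta$ maps holomorphically onto a complex space, $\Delta$ to a point, and the rest biholomorphically on the complement of this point. To obtain $G$, embed a neighborhood of the point in $\bC^l$.
\end{proof}

Fix a gauge $\rho$, and the distance $d$ of a Hermitian metric on $X$. If we shrink $W$ to a relatively compact neighborhood of $\Delta$ and then multiply $\rho$ by a large constant, $B=\{\rho\le1\}$ becomes a compact subset of as small a neighborhood of $\Delta$ as we wish. We therefore can and will assume that $B$ is compact, and
\begin{gather}
(x,y),\,(y,z)\in B\quad\text{implies}\quad(x,z)\in W;\label{two}\\
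\text{near $B$ the function $d(x,y)^2$ is smooth, and strictly plurisubharmonic in $y$.}\label{strict}
\end{gather}
Whenever we write an inequality like $\rho(x,y)<1$, it is understood that $(x,y)\in W$.

We will treat two situations simultaneously.
\newline\hspace*{1em} (I) $V\subset X$ is a Stein open subset, with a smooth plurisubharmonic exhaustion function $\phi$.
\newline\hspace*{1em} (II) $T^*X$ is ample, $\rho=|G|^2$ with $G$ as in Lemma \ref{grauert}, $V=X$, and $\phi=0$.
\newline In either case, the chains of length $N$ starting in $V$ form an open subset of $X^{N+1}$,
\[
Y_N=\{y=(y_0,\dots,y_N)\in V\times X^N:\rho(y_{i-1},y_i)<1\text{ for }i=1,\dots,N\}.
\]

\begin{lem}\label{chain}
In case (I) $Y_N$ is Stein. In case (II) it is holomorphically convex, and holomorphic functions separate any two of its points, unless both are constant chains $y_0=\dots=y_N$.
\end{lem}
\begin{proof}
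(I) We use induction, starting with $Y_0=V$. By \eqref{strict} there are $c,C>0$ such that on $B$ the Levi form of $d^2$, evaluated on a vector $(\xi,\eta)$, is at least $c|\eta|^2-C|\xi|^2$. If $Y_{N-1}$ is Stein, it has a smooth exhaustion function $\psi$ whose Levi form dominates $C+1$ times the product metric: compose any strictly plurisubharmonic exhaustion with a rapidly increasing convex function. Consider on $Y_N$
\[
\psi(y_0,\dots,y_{N-1})+d(y_{N-1},y_N)^2+\frac1{1-\rho(y_{N-1},y_N)}.
\]
The first two terms add up to a smooth strictly plurisubharmonic function, and the last is continuous and plurisubharmonic. As $B$ is compact, the sum is an exhaustion function. A manifold with a continuous, strictly plurisubharmonic exhaustion function is Stein \cite{N62}.

(II) The holomorphic map $\Psi(y)=\big(G(y_{i-1},y_i)\big)_{i=1}^N$ sends $Y_N$ properly into a product of unit balls, so that $Y_N$ is holomorphically convex. Its zeros are the constant chains. Suppose $\Psi(y)=\Psi(y')\neq0$. For each $i$, either $G(y_{i-1},y_i)\ne0$ and $(y_{i-1},y_i)=(y'_{i-1},y'_i)$; or else $y_{i-1}=y_i$ and $y'_{i-1}=y'_i$. The first alternative occurs at least once, and from there the equality $y_j=y'_j$ propagates to all $j$.
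\end{proof}

Let $Z_x\subset\bC^r$, $x\in X$, be affine subspaces that form a holomorphic affine subbundle of $X\times\bC^r$. In case (II) we only allow $Z_x=\bC^r$. Call a map $h:Y_N\to\bC^r$ admissible if it is holomorphic and $h(y)\in Z_{y_N}$ for all $y$. To compare chains with their subdivisions, let
\[
q(y_0,y_1,\dots,y_{2N})=(y_0,y_2,\dots,y_{2N}),
\]
and for $c\in\bR$ define a compact set $K_{N,c}\subset Y_{2N}$ by the conditions
\begin{equation}\label{K}
\phi(y_0)\le c,\qquad \rho(y_{i-1},y_i)\le1/2\ \ (1\le i\le 2N),\qquad \rho(y_{2j-2},y_{2j})\le1/2\ \ (1\le j\le N).
\end{equation}
Thus $q$ maps a neighborhood of $K_{N,c}$ into $Y_N$.

\begin{lem}\label{runge}
There are admissible maps on every $Y_N$. If $h$ is one, then $h\circ q$ can be approximated uniformly on $K_{N,c}$ by admissible maps on $Y_{2N}$.
\end{lem}
\begin{proof}
The point is that by \eqref{two} the pairs $(y_{2j-2},y_{2j})$ lie in $W$ for {\sl all} $y\in Y_{2N}$. Hence the functions in \eqref{K} are defined, continuous, and plurisubharmonic on the whole of $Y_{2N}$.

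(I) In a Stein manifold, hulls with respect to continuous plurisubharmonic functions and with respect to holomorphic functions coincide. Therefore $K_{N,c}$ is holomorphically convex, and by the Oka--Weil theorem holomorphic maps $g_\nu:Y_{2N}\to\bC^r$ converge to $h\circ q$ uniformly on it. By Cartan's Theorem B, over any of our chain manifolds the pullback of $Z$ under the last coordinate has a holomorphic section, which is an admissible map. Similarly, the underlying vector bundle has a holomorphic complement in the trivial bundle. The two together give affine projections $p(y):\bC^r\to Z_{y_{2N}}$, holomorphic in $y\in Y_{2N}$. The maps $y\mapsto p(y)g_\nu(y)$ are the approximations required.

(II) Now \eqref{K} consists of bounds on the norms of holomorphic maps $Y_{2N}\to\bC^l$. Hence $K_{N,c}$ is the preimage of a holomorphically convex compact subset of the Remmert reduction of $Y_{2N}$, which is a Stein space. The map $h\circ q$ descends to a neighborhood of this subset, and the Oka--Weil theorem applies there.
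\end{proof}

\section{Approximation on path spaces}

We keep the setting of section 1, and pass from chains to the space of paths
\[
\fP=\{\fx\in C([0,1],X):\fx(0)\in V\}.
\]
For $k=0,1,\dots$ let
\[
\fK_k=\big\{\fx\in\fP:\ \phi(\fx(0))\le k,\text{ and }\rho\big(\fx(s),\fx(t)\big)\le1/2\text{ if }0\le t-s\le2^{-k}\big\}.
\]
These sets increase with $k$. Any $\fx\in\fP$ is uniformly continuous, and so for large $k$ it satisfies the above with strict inequalities. Therefore the {\sl interiors} of the $\fK_k$ cover $\fP$. The holomorphic maps
\[
e_k:\fP\ni\fx\mapsto\big(\fx(i2^{-k})\big)_{i=0}^{2^k}\in X^{2^k+1}
\]
satisfy
\begin{equation}\label{e}
e_k=q\circ e_{k+1},\qquad e_k(\fK_k)\subset Y_{2^k},\qquad e_{k+1}(\fK_k)\subset K_{2^k,k}.
\end{equation}

\begin{thm}\label{approx}
Given $m\ge0$, an admissible $h:Y_{2^m}\to\bC^r$, and $\var>0$, there is a holomorphic $f:\fP\to\bC^r$ such that $f(\fx)\in Z_{\fx(1)}$ for all $\fx\in\fP$, and $|f-h\circ e_m|\le\var$ on $\fK_m$.
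\end{thm}
\begin{proof}
Starting with $h_m=h$, use Lemma \ref{runge} repeatedly to choose admissible $h_k:Y_{2^k}\to\bC^r$ with
\[
|h_{k+1}-h_k\circ q|<2^{m-k-1}\var\quad\text{on }K_{2^k,k},\qquad k\ge m.
\]
By \eqref{e}, $f_k=h_k\circ e_k$ is defined on $\fK_k$ and holomorphic in its interior, and $|f_{k+1}-f_k|<2^{m-k-1}\var$ on $\fK_k$. Hence the $f_k$ converge uniformly on each $\fK_j$. The limit $f$ is holomorphic in the interior of each $\fK_j$, that is, on all of $\fP$. The estimate claimed follows by summation, and $f(\fx)\in Z_{\fx(1)}$ because the same holds for $f_k$.
\end{proof}

\section{Free mapping spaces}

In this section $T^*X$ is ample and we are in case (II), so that $\fP=C([0,1],X)$.

\begin{proof}[Proof of Theorem \ref{A}a]
By the Hahn--Mazurkiewicz theorem there is a continuous surjection $\gamma:[0,1]\to S$. The map $\fx\mapsto\fx\circ\gamma$ is holomorphic, and embeds $C(S,X)$ isometrically as a closed subset of $\fP$. It sends nonconstant maps to nonconstant paths, and the hull of a set into the hull of its image. Since hulls are closed, it suffices to treat $S=[0,1]$.

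Let $\fx\neq\fy$ be paths, not both constant. If $m$ is large, both are in $\fK_m$, and the chains $e_m(\fx),e_m(\fy)$ are distinct and not both constant. By Lemma \ref{chain} some holomorphic function $h$ on $Y_{2^m}$ separates these chains. For small $\var$, the function $f$ of Theorem \ref{approx} separates $\fx$ and $\fy$.

Next consider a compact $\fL\subset\fP$ and its hull $\hat\fL$. By \eqref{two}, $h(y)=G(y_0,y_2)$ is holomorphic on $Y_2$. According to Theorem \ref{approx}, $\fy\mapsto G\big(\fy(0),\fy(1)\big)$ is therefore a uniform limit on $\fK_1$ of holomorphic maps $\fP\to\bC^l$. If $0\le t-s\le2^{-k}$, restricting paths to $[s,t]$ and reparametrizing them linearly defines a holomorphic map $\fP\to\fP$ that sends $\fK_{k+1}$ into $\fK_1$. Hence $\fy\mapsto G\big(\fy(s),\fy(t)\big)$ is a uniform limit on $\fK_{k+1}$ of holomorphic maps $\fP\to\bC^l$. We conclude that if $\fL\subset\fK_{k+1}$ and $\fx\in\hat\fL\cap\fK_{k+1}$, then
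\begin{equation}\label{hull}
\rho\big(\fx(s),\fx(t)\big)\le\sup_{\fy\in\fL}\rho\big(\fy(s),\fy(t)\big),\qquad 0\le t-s\le2^{-k}.
\end{equation}

Let $0<\var\le1/2$. As $\fL$ is equicontinuous, there is an $m$ such that $\rho\big(\fy(s),\fy(t)\big)\le\var$ when $\fy\in\fL$ and $0\le t-s\le2^{-m}$. In particular $\fL\subset\fK_m$. Any $\fx\in\hat\fL$ lies in $\fK_{k+1}$ for some $k\ge m$, and then by \eqref{hull} it lies in $\fK_k$. Descending, we find that \eqref{hull} holds with $k=m$, where its right hand side is $\le\var$. The sets $\{\rho\le\var\}$ shrink to $\Delta$ as $\var\to0$. Thus $\hat\fL$ is equicontinuous, and compact by the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Stein mapping spaces}

There are several conceivable notions of a Stein Banach manifold. We adopt a strong one. An open subset of a Banach space is pseudoconvex if its intersections with finite dimensional subspaces are.

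\begin{defn}\label{stein}
A complex Banach manifold $\fM$ is Stein if there are a Banach space $\fE$ with a Schauder basis, a pseudoconvex open $\Omega\subset\fE$, and holomorphic maps $\iota:\fM\to\Omega$, $R:\Omega\to\fM$ such that $R\circ\iota$ is the identity and $\iota(\fM)$ is closed in $\fE$.
\end{defn}

In this case $\iota(\fM)$, the image of the holomorphic retraction $\iota\circ R$, is a closed direct submanifold of $\fE$ \cite{C86}, biholomorphic to $\fM$. Lempert and Patyi proved that $H^q(\Omega,F)=0$ for $q\ge1$ and any holomorphic Banach bundle $F$ over such an $\Omega$ (\cite[Theorem 9.1]{LP07} and \cite[Theorem 1.2]{P11}). If $E\to\fM$ is a holomorphic Banach bundle, the identity of $H^q(\fM,E)$ factors through $H^q(\Omega,R^*E)$, whence
\begin{equation}\label{vanish}
H^q(\fM,E)=0,\qquad q\ge1.
\end{equation}
A manifold with ample cotangent bundle has ample canonical bundle, and so is projective. In view of Lemma \ref{grauert}, Theorem \ref{A}b is therefore contained in the following.

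\begin{thm}\label{main}
Suppose $X$ is a projective manifold that has a gauge, and $S$ is a Peano continuum. Then the following are Stein:
\newline (a) $\fM_V=\{\fx\in C(S,X):\fx(o)\in V\}$, where $o\in S$ and $V\subset X$ is a Stein open subset;
\newline (b) the manifold $\fC$ of \eqref{based}, provided $A\neq\emptyset$.
\newline If $S$ is a connected compact smooth manifold and $A$ is a point, the same holds for the corresponding spaces of $C^k$ maps, $k=1,2,\dots$.
\end{thm}

The proof uses Jouanolou's affine bundle \cite{J73}. Embed $X$ in $\bP^M$, and view its points as lines in $\bC^{M+1}$. In the space $\bC^r$ of linear endomorphisms of $\bC^{M+1}$ let
\[
J_x=\{z\in\bC^r:\text{the range of $z$ is contained in $x$, and $\operatorname{tr}z=1$}\},\qquad x\in X.
\]
This is the affine space of projections onto the line $x$. The $J_x$ form a holomorphic affine subbundle of $X\times\bC^r$. They are disjoint, their union $J$ is a closed complex submanifold of $\bC^r$, and the map $\pi:J\to X$ that sends $J_x$ to $x$ is holomorphic. Of course, $\pi$ has no holomorphic section. On mapping spaces, however, a section exists.

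\begin{lem}\label{section}
There is a holomorphic $\sigma:\fM_V\to C(S,\bC^r)$ such that $\sigma(\fx)(s)\in J_{\fx(s)}$ for all $\fx,s$. The same holds for $C^k$ maps if $S$ is a connected compact smooth manifold.
\end{lem}
\begin{proof}
Lemma \ref{runge} and Theorem \ref{approx}, in case (I) with $Z_x=J_x$, provide a holomorphic
\[
\theta:\fP\to\bC^r,\qquad\theta(\fy)\in J_{\fy(1)}.
\]
We will apply $\theta$ along paths in $S$ from $o$ to $s$. These cannot be chosen to depend continuously on $s$, but since $J_{\fx(s)}$ is an affine space, we can average over several of them.

By Miljutin's lemma \cite{Pe68}, there are a continuous surjection $\gamma$ of a Cantor set $T$ onto $S$, and probability measures $\mu_s$ on $T$, weak* continuous in $s\in S$, with $\mu_s$ supported in $\gamma^{-1}(s)$. Place $T$ in $[1/2,1]$, with $1\in T$, and put $\gamma(0)=o$. A Peano continuum is path connected and uniformly locally path connected. Hence $\gamma$ extends continuously to $[0,1]$: fill in the complementary intervals by paths whose diameters tend to $0$ with the lengths of the intervals. The paths $\gamma_t(\tau)=\gamma(t\tau)$ lead from $o$ to $\gamma(t)$. Define
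\[
\sigma(\fx)(s)=\int_T\theta(\fx\circ\gamma_t)\,d\mu_s(t)\in J_{\fx(s)}.
\]
As $T$ is compact, the integrand defines a continuous map $\fM_V\to C(T,\bC^r)$. Its value at each $t$ is holomorphic in $\fx$, so by Morera's theorem the map is holomorphic. Integration against the $\mu_s$ is a bounded linear operator $C(T,\bC^r)\to C(S,\bC^r)$. Thus $\sigma$ is holomorphic.

If $S$ is a smooth manifold, cover it by finitely many coordinate balls (or half balls) $U_i$, with a subordinate smooth partition of unity $\chi_i$. Choose smooth $\gamma_i:U_i\times[0,1]\to S$ with $\gamma_i(s,0)=o$, $\gamma_i(s,1)=s$, and let instead
\[
\sigma(\fx)(s)=\sum_i\chi_i(s)\,\theta\big(\fx\circ\gamma_i(s,\cdot)\big)\in J_{\fx(s)}.
\]
For $\fx$ of class $C^k$, the map $s\mapsto\fx\circ\gamma_i(s,\cdot)\in\fP$ is $C^k$, and on the support of $\chi_i$ it depends continuously on $\fx$ in the $C^k$ topologies. Since $\theta$ is smooth, $\sigma$ is continuous as a map into $C^k(S,\bC^r)$, and holomorphic as before.
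\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Docquier and Grauert, $J$ is a holomorphic retract of a pseudoconvex neighborhood $O\subset\bC^r$ \cite{DG60}. Composing the retraction with $\pi$ we obtain a holomorphic $\varpi:O\to X$ that extends $\pi$. Thus $\varpi\circ\sigma(\fx)=\fx$. The space $C(S,\bC^r)$ has a Schauder basis, by the theorems of Miljutin and Schauder \cite{Pe68}.

(a) Take a proper holomorphic map $j:V\to\bC^p$. Let $\fE=C(S,\bC^r)\times\bC^p$,
\begin{gather*}
\Omega=\{\fz\in C(S,O):\varpi(\fz(o))\in V\}\times\bC^p,\\
\iota(\fx)=\big(\sigma(\fx),j(\fx(o))\big),\qquad R(\fz,w)=\varpi\circ\fz.
\end{gather*}
Then $R\circ\iota$ is the identity. The open set $\varpi^{-1}V$ is pseudoconvex, being biholomorphic to a closed submanifold of $O\times V$. Hence the open set $\Omega$ is an intersection of preimages of pseudoconvex sets under continuous linear maps, and is itself pseudoconvex. As the fixed point set of $\iota\circ R$, the set $\iota(\fM_V)$ is closed in $\Omega$. If $(\fz,w)\in\fE$ is the limit of $\iota(\fx_\nu)$, then $\fz(S)\subset J$, and $\varpi(\fz(o))=\lim\fx_\nu(o)$ lies in $V$ because $j$ is proper. Therefore $(\fz,w)\in\Omega$, and $\iota(\fM_V)$ is closed in $\fE$.

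(b) Choose $o\in A$ and a Stein neighborhood $V$ of $\fx_0(o)$, so that $\fC\subset\fM_V$. Let $\fE=C(S,\bC^r)$ and $\iota=\sigma|\fC$. For $s\in A$ denote by $p_s$ the orthogonal projection of $\bC^r$ on the affine subspace $J_{\fx_0(s)}$. With a bounded linear extension operator $\Lambda:C(A,\bC^r)\to C(S,\bC^r)$ \cite{D51}, define a continuous affine map $Q:\fE\to\fE$ by
\[
Q\fz=\fz+\Lambda\big(s\mapsto p_s\fz(s)-\fz(s)\big).
\]
We have $Q\fz(s)\in J_{\fx_0(s)}$ for $s\in A$, and $Q$ fixes all points of $\iota(\fC)$, hence of its closure. Put
\[
\Omega=\{\fz\in\fE:(Q\fz)(S)\subset O\},\qquad R(\fz)=\varpi\circ Q\fz\in\fC.
\]
Again $\Omega$ is open and pseudoconvex, and $R\circ\iota$ is the identity. Any $\fz$ in the closure of $\iota(\fC)$ has $Q\fz=\fz$ and $\fz(S)\subset J$, and so lies in $\Omega$. As in (a), it follows that $\iota(\fC)$ is closed in $\fE$.

For $C^k$ maps the argument is the same, with $C^k(S,\bC^r)$ in place of $C(S,\bC^r)$. This space has a Schauder basis by \cite{CF83}, and when $A$ is a point, $\Lambda$ can be extension by constants.
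\end{proof}

\begin{cor}\label{coh}
Under the assumptions of Theorem \ref{main},
\newline (a) $H^q(\fC,\cO^*)\approx H^{q+1}(\fC,\bZ)$ for $q\ge1$; in particular, holomorphic line bundles over $\fC$ are classified by their Chern classes;
\newline (b) $H^q(C(S,X),E)=0$ for $q>n$ and any holomorphic Banach bundle $E$.
\end{cor}
\begin{proof}
Part (a) follows from \eqref{vanish} and the exponential sequence. For (b), cover $X$ by $n+1$ complements $V_i$ of hyperplane sections. The $V_i$ and their intersections are Stein. By Theorem \ref{main}a and \eqref{vanish}, the $n+1$ open sets $\fM_{V_i}$ form a Leray cover of $C(S,X)$.
\end{proof}

The bound in (b) is sharp. Evaluation at $o$ retracts $C(S,X)$ on $X$, and so the pullback of the canonical bundle has nonzero $H^n$.

\section{The Liouville theorem}

In this section $S$ is any compact Hausdorff space. Let $\pr_2:X\times X\to X$ be the second projection. We will consider the following property of $X$.
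\begin{equation}\tag{L}
\parbox{0.85\textwidth}{For every $m\ge0$, a holomorphic section of $\pr_2^*(T^*X)^{\otimes m}$, defined near $\Delta$ and vanishing on $\Delta$, vanishes in a neighborhood of $\Delta$.}
\end{equation}

\begin{prop}\label{reduce}
If $X$ has property (L), holomorphic functions on $C_*(S,X)$ are constant.
\end{prop}
\begin{proof}
First we show that a holomorphic function $g$ on a connected neighborhood of $\Delta_N=\{y_1=\dots=y_N\}\subset X^N$ is constant. We can assume $N\ge2$, and by symmetry it suffices to show that
\[
g_1(y)=g(y_1,y_2,\dots,y_N)-g(y_2,y_2,\dots,y_N)
\]
vanishes near $\Delta_N$. Suppose it does not. The submanifold $D=\{y_2=\dots=y_N\}$ is a copy of $X\times X$, with diagonal $\Delta_N$ and conormal bundle $\pr_2^*(T^*X)^{\oplus(N-2)}$. Let $k\ge0$ be the order to which $g_1$ vanishes along $D$, near $\Delta_N$. The Taylor term of $g_1$ of order $k$ in the normal directions is a nonzero holomorphic section of the $k$'th symmetric power of the conormal bundle, defined on a connected neighborhood of the diagonal of $D$. It vanishes on this diagonal, since $g_1=0$ when $y_1=y_2$. But the symmetric power embeds in a sum of copies of $\pr_2^*(T^*X)^{\otimes k}$, and this contradicts (L).

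Now we invoke three facts from \cite{L23} about the Banach manifold $B(S,X)\supset C(S,X)$ of Borel maps. Any holomorphic germ $\bf f$ on $C(S,X)$ has a canonical holomorphic extension ${\bf f}\abt$, a germ on $B(S,X)$ (Definition 5.2). This extension commutes with analytic continuation along paths in $C(S,X)$ (Lemma 7.4). Finally, given a partition of $S$ in $N$ nonempty Borel sets, the maps that are constant on each set form a submanifold of $B(S,X)$, biholomorphic to $X^N$ (Lemma 9.4a).

Let $f$ be holomorphic on $C_*(S,X)$. Extend its germs at the constant maps, and restrict the extensions to such a submanifold $X^N$. The resulting germs are analytic continuations of one another along $\Delta_N$. Hence they are the germs of one holomorphic function near $\Delta_N$, which, as we have seen, is constant.

Fix a constant map $\fx$. Coordinates on $X$ identify a neighborhood of $\fx$ in $B(S,X)$ with a ball about $0$ in the space of bounded Borel functions $S\to\bC^n$. If the ball is small, the extension of $f$ is holomorphic on it. By the above and the identity theorem, it is equal to $f(\fx)$ on all step functions in the ball. These are dense, so that $f$ is constant near $\fx$, and then on the connected manifold $C_*(S,X)$.
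\end{proof}

The next lemma can also be derived from the formal version of the Fulton--Hansen theorem, \cite[Theorem 11.1]{Ba04}. We give a direct proof, based on Deligne's idea of passing to the product of the affine cones \cite{FL81}.

\begin{lem}\label{codim}
If $X\subset\bP^M$ and $2n>M$, then $X$ has property (L).
\end{lem}
\begin{proof}
Any holomorphic vector bundle on $X$ embeds in a sum of copies of $\cO(k)$, for some $k\ge0$. It is therefore enough to show that a holomorphic section $a(x,y)$ of $\pr_2^*\cO(k)$, over a connected open $U\supset\Delta$, is locally independent of $x$.

Let $\hat X\subset\bC^{M+1}$ be the cone over $X$, and $\cC=\hat X\times\hat X$, a cone of pure dimension $2n+2$. The pairs $(u,v)\in\cC$ with $u,v\neq0$ that lie over $U$ form a connected manifold $\hat U$, open in $\cC$. The section $a$ corresponds to a holomorphic function $\alpha$ on $\hat U$ with
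\begin{equation}\label{homog}
\alpha(\lambda u,\mu v)=\mu^k\alpha(u,v),\qquad\lambda,\mu\in\bC\setminus\{0\}.
\end{equation}
Since $2n\ge M+1$, there is a linear map $\bC^{2M+2}\to\bC^{2n}$ with kernel $\{u=v\}$. It does not vanish on the unit sphere of the closed cone $\cC\setminus\hat U$, and neither do nearby linear maps. A generic linear map $\bC^{2M+2}\to\bC^{2n+2}$ vanishes on $\cC$ only at $0$. Hence we can choose a linear
\[
L=(L',L''):\bC^{2M+2}\to\bC^{2n}\times\bC^2
\]
and $\var>0$ so that $L|\cC$ is a finite branched covering of $\bC^{2n+2}$, and $|L'|\ge\var|L''|$ on $\cC\setminus\hat U$. Thus the part of $\cC$ above the open cone $\Gamma=\{(z',z''):|z'|<\var|z''|\}$ is contained in $\hat U$.

Let $\delta$ be the degree of the covering, and $p_j$ the $j$'th elementary symmetric function of the $\delta$ values of $\alpha$ on a fiber. By Riemann's extension theorem $p_j$ is holomorphic on $\Gamma$, and it is homogeneous of degree $jk$. Expand it as $\sum_\nu c_\nu(z'')z'^\nu$. Each $c_\nu$ is holomorphic on $\bC^2\setminus\{0\}$ and homogeneous of degree $jk-|\nu|$. By Hartogs's theorem it is a polynomial, and $0$ if $|\nu|>jk$. Hence the $p_j$ are polynomials. The identity
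\[
\alpha(u,v)^\delta+\sum_{j=1}^\delta(-1)^jp_j\big(L(u,v)\big)\,\alpha(u,v)^{\delta-j}=0
\]
holds above $\Gamma$, and so on all of $\hat U$. Replace $u$ by $\lambda u$, use \eqref{homog}, and let $\lambda\to0$. We find that $\alpha(u,v)$ is a root of a monic polynomial whose coefficients depend on $v$ only. Thus $\alpha(\cdot,v)$ takes finitely many values, and is locally constant.
\end{proof}

In the Ricci flat case we will use that curvature is the first obstruction to extending functions off the diagonal, a fact familiar from Kapranov's work \cite{Ka99}.

\begin{lem}\label{cy}
Suppose $X$ has a Ricci flat K\"ahler metric that is not flat, and whose holonomy group is transitive on the unit sphere. Then $X$ has property (L).
\end{lem}
\begin{proof}
Let $E=(T^*X)^{\otimes m}$. Suppose $a(x,y)\in E_y$ is holomorphic near $\Delta$, and vanishes along $\Delta$ to finite order $k\ge1$. In local coordinates
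\[
a(y+v,y)=P_y(v)+P'_y(v)+O(|v|^{k+2}),
\]
with $P_y,P'_y$ homogeneous polynomials of degree $k,k+1$, holomorphic in $y$. The leading term $P$ is a global nonzero holomorphic section of $\mathrm{Sym}^kT^*X\otimes E$. By Bochner's principle, holomorphic tensors on a compact Ricci flat K\"ahler manifold are parallel \cite{Be83}. Hence $P$ is parallel.

With $\Gamma^i_{jh}$ the Christoffel symbols, the exponential map is $y+v-\frac12\Gamma_y(v,v)+O(|v|^3)$. The term of order $k+1$ in $a(\exp_yv,y)$ is therefore
\[
Q_y(v)=P'_y(v)-\tfrac12\,dP_y(v)\,\Gamma_y(v,v),
\]
where $dP_y(v):T_yX\to E_y$ is the differential of $P_y$ at $v$. Thus $Q$ is a global smooth section of $\mathrm{Sym}^{k+1}T^*X\otimes E$. Now $\partial\Gamma^i_{jh}/\partial\bar y_l=R^i_{jh\bar l}$ is the curvature tensor, and so
\[
\beta=\opartial Q=-\tfrac12\,dP(v)\,R(v,v,\cdot)
\]
is a contraction of $R$ with a parallel tensor. By the second Bianchi identity,
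\[
g^{p\bar l}\,\nabla_pR^i_{jh\bar l}=\nabla_j\big(g^{p\bar l}R^i_{ph\bar l}\big)=0,
\]
the expression in parentheses being the Ricci curvature, up to sign. This means $\opartial^*\beta=0$. Hence $\|\beta\|^2=(Q,\opartial^*\beta)=0$, that is,
\begin{equation}\label{curv}
dP_y(v)\,R(v,v,\bar w)=0,\qquad v,w\in T_yX.
\end{equation}

On the other hand, $|P_y(v)|^2$ is invariant under holonomy, and so equals $c|v|^{2k}$ with $c>0$. Taking the $(1,0)$ derivative in a direction $u$, we obtain
\[
\big\langle dP_y(v)u,P_y(v)\big\rangle=ck|v|^{2k-2}\langle u,v\rangle.
\]
With $u=R(v,v,\bar v)$ this and \eqref{curv} give $\langle R(v,v,\bar v),v\rangle=0$. A K\"ahler metric whose holomorphic sectional curvature vanishes is flat, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (a) follows from Proposition \ref{reduce} and Lemma \ref{codim}.

In (b), by Yau's theorem and the Beauville--Bogomolov decomposition \cite{Be83}, the universal cover $\tilde X$ is a product of compact Ricci flat K\"ahler manifolds $X_i$ with holonomy $\mathrm{SU}(m)$, $m\ge2$, or $\mathrm{Sp}(m)$, $m\ge1$. Lemma \ref{cy} and Proposition \ref{reduce} apply to each $X_i$. A holomorphic function on $C_*(S,\tilde X)=\prod_iC_*(S,X_i)$ is therefore constant in each variable, hence constant. The covering induces a local biholomorphism $C_*(S,\tilde X)\to C_*(S,X)$. Thus a holomorphic function on $C_*(S,X)$ is constant on an open set, and so everywhere.
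\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
By Lefschetz's theorem $X$ is simply connected, so that $C(S^1,X)=C_*(S^1,X)$. If $2n>M$, apply Theorem \ref{B}a. If $2n\le M$, then $T^*X$ is ample \cite{BD18,X18}, and Theorem \ref{A}a applies.
\end{proof}

\section{Examples}

The first example complements \cite[Example 11.3b]{L23}, where the target is Stein.

\begin{ex}\label{mono}
There is a compact simply connected $X$ whose based loop space $\fC$ carries a holomorphic germ that continues analytically along every path, but not to a single valued function.
\end{ex}

Take a simply connected $X$ with ample cotangent bundle. As $X$ is projective, $\pi_1(\fC)\approx\pi_2(X)\approx H_2(X,\bZ)$ has positive rank, and $H^1(\fC,\bZ)\ne0$. By Theorem \ref{A}b, $H^1(\fC,\cO)=0$. The exponential sequence then provides a nowhere zero holomorphic function $f$ on $\fC$ that has no global logarithm. Any germ of $\log f$ will do.

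\begin{ex}
If $S$ is totally disconnected, holomorphic functions on $C(S,X)$ are constant, for any compact connected $X$.
\end{ex}

Indeed, locally constant maps are dense, and each lies in a compact connected submanifold $X^N$ that also contains all constant maps. Thus Theorem \ref{A} needs some connectedness of $S$.

\begin{ex}\label{smooth}
Theorem \ref{B} fails for spaces of $C^1$ maps.
\end{ex}

Let $X$ be a K3 surface or a smooth surface of degree $\ge4$ in $\bP^3$, and $\omega\neq0$ a holomorphic $2$--form on it. If $S$ is a closed disc, $\fx\mapsto\int_S\fx^*\omega$ is a nonconstant holomorphic function on the connected manifold $C^1(S,X)$. Note that on a K3 surface all holomorphic sections of $\mathrm{Sym}^mT^*X$, $m\ge1$, vanish \cite{Ko80}.

Even for continuous maps, the vanishing of symmetric tensors cannot replace property (L):

\begin{ex}\label{sym}
There is a compact connected $X$ with $H^0(X,\mathrm{Sym}^mT^*X)=0$ for all $m\ge1$, such that $C([0,1],X)$ carries a nonconstant holomorphic function.
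\end{ex}

Let $\Gamma$ be a Schottky group of M\"obius transformations of $S^4$, free on two generators. It lifts to a group of automorphisms of $\bP^3$ under the twistor fibration $\bP^3\to S^4$. The preimage $D\subset\bP^3$ of the domain of discontinuity is a connected open union of projective lines, on which $\Gamma$ acts freely, properly, and with compact quotient. Restricting to the lines in $D$, one sees that holomorphic functions on $D$ are constant and holomorphic sections of $\mathrm{Sym}^jT^*D$, $j\ge1$, vanish.

Let $\Gamma$ act on the torus $T=\bC^2/\bZ[i]^2$ through a surjection $\Gamma\to\mathrm{SL}_2(\bZ)$, and put $X=(D\times T)/\Gamma$. By the above, a holomorphic section of $\mathrm{Sym}^mT^*X$ pulls back to a tensor on $D\times T$ given by a fixed homogeneous polynomial of degree $m$ on $\bC^2$. This polynomial is invariant under $\mathrm{SL}_2(\bZ)$, hence under $\mathrm{SL}_2(\bC)$, and so is zero when $m\ge1$.

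Now lift a path $\fx$ in $X$ to the covering space $D\times\bC^2$, and let $\fz$ be the second component of the lift. Deck transformations act on $\bC^2$ by affine maps of determinant 1. Therefore
\[
f(\fx)=\det\big(\fz(1/2)-\fz(0),\ \fz(1)-\fz(0)\big)
\]
is independent of the lift, and defines a nonconstant holomorphic function on $C([0,1],X)$.

\end{document}
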